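\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\title[Calder\'on commutators on hyperbolic groups]
{Calder\'on commutators and Hilbert transforms\\ on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L52, 43A22; Secondary 20F67, 47B10}
\keywords{Calder\'on commutator, free Hilbert transform, hyperbolic group, noncommutative $L^p$ space, Schur multiplier}

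\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group, let $D$ be the Fourier multiplier given by a word length, and let $M_h$ be left
multiplication by a group element.  For a free group with a free basis, the theorem of Mei and Ricard on free Hilbert
transforms shows that the Calder\'on commutators $[D,M_h]$ are bounded on the noncommutative $L^p$ spaces of $G$ for
$1<p<\infty$.  We prove that this theorem does not extend to word metrics on hyperbolic groups.  Every non-elementary
hyperbolic group has a finite generating set for which one commutator, and the projection onto the corresponding cone,
fail to be bounded even from $L^\infty$ to $L^p$, for every $p>2$.  We also determine what remains true for every
hyperbolic group and every finite generating set.  The associated Schur multipliers are completely bounded on the
Schatten classes $S_p$, $1<p<\infty$, and
$$
      \|e^{-tD}[D,M_h]\|_{L^p\to L^p}\leq C t^{-|1-2/p|},\qquad 0<t\leq1.
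$$
The exponent is attained on every non-elementary hyperbolic group.
\end{abstract}

\maketitle

\section{Introduction}

The commutator of $|d/d\theta|$ with multiplication by a Lipschitz function is bounded on $L^p$ for $1<p<\infty$.
This is Calder\'on's theorem \cite{Calderon}.  On the circle, its simplest instance already contains the theorem of
M.~Riesz: commuting with $e^{i\theta}$ produces the symbol $|n|-|n-1|$, which is the sign of $n-\frac12$.

This instance has a meaning on any group $G$ with a finite symmetric generating set $S$.  Let $|g|=|g|_S$ be the word
length and $\lambda$ the left regular representation.  Let $L^p(\widehat G)$ be the noncommutative $L^p$ space of
the group von Neumann algebra with its canonical trace $\tau$.  On polynomials, that is, finite sums
$\sum_g c_g\lambda(g)$, define
$$
      D\lambda(g)=|g|\lambda(g),\qquad M_h\lambda(g)=\lambda(hg),\qquad T_m\lambda(g)=m(g)\lambda(g).
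$$
The operator $D$ is the Dirac operator of Connes \cite{Connes}, and
\begin{equation}\label{eq:factor}
      [D,M_h]=T_{b_h}M_h,\qquad b_h(g)=|g|-|h^{-1}g|.
\end{equation}
Since $|b_h|\leq|h|$, the commutator is always bounded on $L^2(\widehat G)$.  The set on which $b_h$ takes its
largest value is the cone
$$
      \mathcal L_h=\{g\in G:|g|=|h|+|h^{-1}g|\}.
$$
We write $L_h$ for the Fourier projection onto $\mathcal L_h$.

If $G$ is free and $S$ consists of a free basis and its inverses, then $T_{b_s}=2L_s-I$ for $s\in S$.  Here $L_s$
selects the reduced words that begin with $s$.  Mei and Ricard \cite{MeiRicard} proved that these free Hilbert
transforms are completely bounded on $L^p(\widehat G)$ for $1<p<\infty$, answering a question of Biane.  By the
Leibniz rule, all the commutators \eqref{eq:factor} are then bounded.

It is natural to ask whether the same holds for word metrics on hyperbolic groups.  Several basic theorems of harmonic
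analysis on free groups hold on every hyperbolic group, with any finite generating set.  Examples are Haagerup's
inequality \cite{delaHarpe}, the uniform complete boundedness of the semigroup $e^{-tD}$ \cite{Ozawa}, and the
sufficient conditions for radial multipliers in \cite{MeiSalle}.

The closest published results on Hilbert transforms all rest on a Cotlar identity.  They concern first-segment
multipliers on free groups \cite{MeiXu}, actions on trees and tree-like spaces \cite{GPX}, certain Coxeter groups and
buildings \cite{LuXia1}, and graph products \cite{LuXia2}.  A hyperbolic Cayley graph is only coarsely tree-like, and
these identities are not available for it in general.  To our knowledge the question for hyperbolic groups has not
been answered, although we do not know of a place where it is stated as a formal conjecture.

Our first result answers it in the negative, on every non-elementary hyperbolic group.  The proof works for the larger
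class of acylindrically hyperbolic groups \cite{Osin}.

\begin{theorem}\label{thm:failure}
Let $G$ be a finitely generated acylindrically hyperbolic group, for instance a non-elementary hyperbolic group.
Every finite subset of $G\setminus\{e\}$ is contained in a finite symmetric generating set $S$ with an element $s\in S$
for which the following statements hold.
\begin{enumerate}
\item[(i)] Neither $[D,M_s]$ nor $L_s$ is bounded from $L^\infty(\widehat G)$ to $L^p(\widehat G)$ for any $p>2$.
In particular, both are unbounded on $L^p(\widehat G)$ for every $p\neq2$.
\item[(ii)] There is $c>0$ such that, for every nonincreasing function $\omega:[0,\infty)\to(0,\infty)$,
$$
      \|\omega(D)[D,M_s]\|_{L^p\to L^p}\geq c\,\omega(n+2)\,n^{|1-2/p|},\qquad n=1,2,\ldots,\quad 1<p<\infty.
$$
\end{enumerate}
\end{theorem}

The theorem applies to free groups themselves.  Thus the theorem of Mei and Ricard depends on the generating set and
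not only on the coarse geometry of the group.

The generating set is chosen so that geodesics run along two parallel sheets and change sheet at prescribed turns.
The symbol $b_s$ then records the parity of the number of changes.  The turns are prescribed by the signs of an
orthogonal matrix with zero diagonal.  Consequently certain signed sums of words are entries of finite unitary
matrices over the group algebra, and so have small norm.  The commutator removes the signs.  This use of unitary
matrices is the Rudin--Shapiro construction \cite{Rudin}.  Unitary matrices with zero diagonal and off-diagonal
entries of equal modulus were used to prevent backtracking on quantum graphs in \cite{HSW}.

Our second result describes what is true for all generating sets.  Let $S_p(\ell^2G)$ denote the Schatten class.

\begin{theorem}\label{thm:positive}
Let $G$ be a hyperbolic group with any finite symmetric generating set.  Let $h\in G$, let
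$\varphi:\Z\to\bbC$ satisfy $|\varphi|\leq1$, and put $m=\varphi\circ b_h$.  Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] The Schur multiplier with symbol $m(x^{-1}y)$ is completely bounded on $S_p(\ell^2G)$.
\item[(ii)] For $0<t\leq1$,
$$
      \|e^{-tD}T_m\|_{L^p(\widehat G)\to L^p(\widehat G)}\leq Ct^{-|1-2/p|},
$$
where $C$ depends only on $G$, the generating set, and $h$.
\end{enumerate}
\end{theorem}

Up to normalization, this covers both $T_{b_h}$ and $L_h$.  The proof records, at each scale, finitely many distances
near a vertex, as in Cannon's work on cone types \cite{Cannon}.  Part (i) then follows from noncommutative martingale
inequalities.  Part (ii) uses a factorization according to the Gromov product, in the manner of Ozawa \cite{Ozawa}.

Together the two theorems identify the groups on which the commutator estimate always holds, and the exact loss of
derivatives on the others.

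\begin{corollary}\label{cor:main}
Let $G$ be hyperbolic, and let $1<p<\infty$, $p\neq2$.
\begin{enumerate}
\item[(i)] The commutators $[D,M_h]$ are bounded on $L^p(\widehat G)$ for all $h$ and all finite symmetric generating
sets if and only if $G$ is finite or virtually cyclic.  The same is true of the projections $L_h$.
\item[(ii)] If $\alpha>|1-2/p|$, then $(1+D)^{-\alpha}[D,M_h]$ is bounded on $L^p(\widehat G)$ for all $h$ and all
finite symmetric generating sets.  If $G$ is non-elementary and $0\leq\alpha<|1-2/p|$, this is false.
\end{enumerate}
\end{corollary}

The failure of transference from Schur to Fourier multipliers was recently established by means of radial symbols on
trees \cite{GPPW}.  The cone in Theorem~\ref{thm:failure} is a further example of this failure.  We do not treat the
endpoint $\alpha=|1-2/p|$.  Nor do we decide whether every hyperbolic group has \emph{some} generating set for which
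the commutators are bounded.

The remaining sections are arranged as follows.  Section~\ref{sec:prelim} states the known results that we use.
Section~\ref{sec:metric} constructs the generating set, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:failure}.  Section~\ref{sec:kernel} analyzes the commutator kernel for an arbitrary hyperbolic word
metric.  Section~\ref{sec:upper} proves Theorem~\ref{thm:positive} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier and Schur multipliers}

We have $\tau(\lambda(g))=\one_{\{g=e\}}$ and $\|x\|_p=\tau(|x|^p)^{1/p}$.  Norms of Fourier multipliers are computed on
polynomials.  The operators $M_h$ are surjective isometries, so by \eqref{eq:factor} we may work with $T_{b_h}$ in
place of the commutator.  For a subgroup $F$, the space $L^p(\widehat F)$ is isometrically contained in
$L^p(\widehat G)$.  By duality, $T_m$ on $L^p$ and $T_{\overline m}$ on $L^{p'}$ have the same norm.

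A kernel $K$ on $Z\times Z$ defines the Schur multiplier $(A_{xy})\mapsto(K(x,y)A_{xy})$.  Its completely bounded norm
on $S_p$ is the supremum of its norms on finite matrices whose entries $A_{xy}$ are themselves matrices.  Products of
completely bounded Schur multipliers are completely bounded.

Suppose that $m(x^{-1}y)=\langle\xi(x),\eta(y)\rangle$ for maps $\xi,\eta$ from $G$ into a Hilbert space.  Then
\begin{equation}\label{eq:BF}
      \|T_m\|_{L^\infty\to L^\infty}\leq\sup_x\|\xi(x)\|\,\sup_y\|\eta(y)\|;
\end{equation}
see \cite{BozejkoFendler}.  If $G$ is amenable, the completely bounded norm of $T_m$ on $L^p(\widehat G)$ equals that of
the Schur multiplier $m(x^{-1}y)$ on $S_p(\ell^2G)$ \cite{NeuwirthRicard}.

\subsection{Martingale inequalities}

Let $(\mathcal E_j)$ be the trace-preserving conditional expectations onto a finite decreasing sequence of unital
$*$-subalgebras of a matrix algebra.  Let $2\leq p<\infty$.  If $z_j$ belongs to the range of
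$\mathcal E_j-\mathcal E_{j+1}$, the inequality of Pisier and Xu \cite{PisierXu} states that
\begin{equation}\label{eq:BG}
      \Big\|\sum_jz_j\Big\|_p\approx_p
      \Big\|\sum_jz_j^*z_j\Big\|_{p/2}^{1/2}+\Big\|\sum_jz_jz_j^*\Big\|_{p/2}^{1/2}.
\end{equation}
For arbitrary $a_j\geq0$, Junge's dual Doob inequality \cite{Junge} states that
\begin{equation}\label{eq:Doob}
      \Big\|\sum_j\mathcal E_j(a_j)\Big\|_{p/2}\leq C_p\Big\|\sum_ja_j\Big\|_{p/2}.
\end{equation}

\subsection{Radial elements and free products}

In a free group of rank three, let $\Sigma_m$ be the sum of $\lambda(w)$ over the $6\cdot5^{m-1}$ reduced words of
length $m\geq1$.  We recall the following formulas; see \cite{FTP}.  One has $\Sigma_1=2\sqrt5\cos\Theta$, where
$\Theta$ is self-adjoint and has distribution
\begin{equation}\label{eq:Kesten}
      \frac{60}{\pi}\,\frac{\sin^2\theta}{36-20\cos^2\theta}\,d\theta,\qquad 0\leq\theta\leq\pi,
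\end{equation}
with respect to $\tau$.  Moreover,
\begin{equation}\label{eq:spherical}
      \Sigma_m=5^{m/2}\left(\frac{\sin((m+1)\Theta)}{\sin\Theta}-\frac15\,\frac{\sin((m-1)\Theta)}{\sin\Theta}\right).
\end{equation}
For every bounded Borel function $f$, the number $\tau(\lambda(w)f(\Theta))$ depends only on the length of $w$.

If $X$ and $Y$ are freely independent and $\tau(X)=\tau(Y)=1$, then
\begin{equation}\label{eq:moments}
\begin{split}
      \tau((XY)^2)&=\tau(X^2)+\tau(Y^2)-1,\\
      \tau((XY)^3)&=\tau(X^3)+\tau(Y^3)-1+3\bigl(\tau(X^2)-1\bigr)\bigl(\tau(Y^2)-1\bigr).
\end{split}
\end{equation}
To see this, expand in $X-1$ and $Y-1$ and use that alternating products of centered elements have trace zero.

\subsection{Hyperbolic geometry}

Write $d(x,y)=|x^{-1}y|$ and
$$
      (x|y)_v=\tfrac12\bigl(d(x,v)+d(y,v)-d(x,y)\bigr),\qquad (x|y)=(x|y)_e.
$$
If $G$ is hyperbolic, there is an integer $\delta\geq1$ such that
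\begin{equation}\label{eq:hyp}
      (x|z)\geq\min\{(x|y),(y|z)\}-\delta
\end{equation}
for all $x,y,z$, and such that every geodesic from $x$ to $y$ has a vertex within distance $(x|y)_v+\delta$ of any given
$v$.  We refer to \cite[Chapter III.H]{BH}.

We shall use Assouad's theorem \cite{Assouad} in the following form; see \cite[Chapters 12 and 14]{Heinonen}.  Let $\rho$
be a quasi-metric on a set $Z$.  Suppose that, for every $r>0$, each set of diameter at most $r$ is covered by a bounded
number of sets of diameter at most $r/2$.  Then there are $\gamma>0$, $A\geq1$, an integer $n_0$, and a map
$\Phi:Z\to\R^{n_0}$ such that
\begin{equation}\label{eq:Assouad}
      A^{-1}\rho(x,y)^\gamma\leq|\Phi(x)-\Phi(y)|_\infty\leq A\rho(x,y)^\gamma.
\end{equation}
We also use the shifted dyadic grids
$$
      \mathcal D^\nu_j=\bigl\{2^{-j}\bigl([0,1)^{n_0}+q+(-1)^j\nu\bigr):q\in\Z^{n_0}\bigr\},
      \qquad j\in\Z,\quad \nu\in\{0,\tfrac13,\tfrac23\}^{n_0}.
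$$
For each $\nu$, the partition $\mathcal D^\nu_{j+1}$ refines $\mathcal D^\nu_j$.  Every half-open axis-parallel cube of
side $r$ lies in a cube of side at most $6r$ from one of these grids; see \cite[Section 3.2]{HNVW}.

\subsection{Hyperbolically embedded subgroups}

Let $H\leq G$, and let $X\subset G$ be such that $X\cup H$ generates $G$.  Let $\Gamma$ be the Cayley graph of $G$ with
respect to the disjoint union $X\sqcup H$.  Let $\Gamma_H$ be its subgraph with vertex set $H$ and with the edges
labelled by $H$.  For $h,h'\in H$, let $\widehat d(h,h')$ be the least length of a path from $h$ to $h'$ in $\Gamma$ that
uses no edge of $\Gamma_H$.  The subgroup $H$ is \emph{hyperbolically embedded} if, for some $X$, the graph $\Gamma$ is
hyperbolic and all $\widehat d$-balls of finite radius are finite.

\begin{theorem}[{\cite[Theorem 6.14]{DGO}, \cite[Theorem 1.2]{Osin}}]\label{thm:DGO}
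Let $G$ be acylindrically hyperbolic and let $r\geq1$.  Then $G$ has a hyperbolically embedded subgroup that is the direct
product of a free group of rank $r$ and a finite group.
\end{theorem}

\section{Construction of the word metric}\label{sec:metric}

\subsection{Two sheets over a free group}

Let $F$ be the free group on $z_1,\ldots,z_6,s$.  Let $B\subset F\setminus\{e\}$ be any finite symmetric set containing
these seven elements.  For $g\in F$, let $\ell(g)$ be the length of the reduced word obtained from $g$ by setting $s=e$.
This function is subadditive.  Choose an integer $N$ with
$$
      2N>\max_{g\in B}\ell(g),\qquad\text{and put}\qquad a_i=z_i^N.
$$
We use Paley's conference matrix
\begin{equation}\label{eq:Paley}
      (\varepsilon_{ij})_{i,j=1}^6=
      \begin{pmatrix}
      0&1&1&1&1&1\\
      1&0&1&-1&-1&1\\
      1&1&0&1&-1&-1\\
      1&-1&1&0&1&-1\\
      1&-1&-1&1&0&1\\
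      1&1&-1&-1&1&0
      \end{pmatrix}.
\end{equation}
It is symmetric, and its square is $5I$.  For $i\neq j$ and $\sigma\in\{0,1\}$, define
$$
      y(\sigma,i,j)=s^{-\sigma}a_i^{-1}a_js^{\sigma'},\qquad\text{where }\sigma'\in\{0,1\},\quad
      (-1)^{\sigma'}=(-1)^\sigma\varepsilon_{ij}.
$$
Symmetry of the matrix gives $y(\sigma,i,j)^{-1}=y(\sigma',j,i)$.  Hence
$$
      Y=B\cup\{y(\sigma,i,j):\sigma\in\{0,1\},\ i\neq j\}
$$
is a finite symmetric generating set of $F$.

Call $g\in F$ \emph{admissible with $n$ blocks} if $n\geq1$ and
\begin{equation}\label{eq:admissible}
      g=(a_{i_1}^{-1}a_{j_1})(a_{i_2}^{-1}a_{j_2})\cdots(a_{i_n}^{-1}a_{j_n}),
      \qquad i_r\neq j_r,\quad j_r\neq i_{r+1}.
\end{equation}
This word is reduced, so $g$ determines the indices.  Put
$$
      \chi(g)=\prod_{r=1}^n\varepsilon_{i_rj_r}\in\{1,-1\}.
$$

\begin{lemma}\label{lem:sheets}
If $g$ is admissible with $n$ blocks, then
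$$
      |g|_Y\leq n+1,\qquad |g|_Y-|s^{-1}g|_Y=-\chi(g).
$$
\end{lemma}

\begin{proof}
Fix $\sigma\in\{0,1\}$.  We have $\ell(s^{-\sigma}g)=2Nn$.  Also $\ell\leq2N$ on $Y$, with strict inequality on $B$.
Therefore $|s^{-\sigma}g|_Y\geq n$, and equality holds if and only if
\begin{equation}\label{eq:product}
      s^{-\sigma}g=y(\sigma_1,k_1,l_1)\cdots y(\sigma_n,k_n,l_n)
\end{equation}
for some choice of the parameters.

Set $s=e$ in \eqref{eq:product}.  The right-hand side becomes a word with $2Nn$ letters that represents $g$.  It is
therefore the reduced word of $g$, and $(k_r,l_r)=(i_r,j_r)$ for every $r$.  With these indices, the right-hand side of
\eqref{eq:product} is
$$
      s^{-\sigma_1}(a_{i_1}^{-1}a_{j_1})\,s^{\sigma_1'-\sigma_2}(a_{i_2}^{-1}a_{j_2})\cdots
      s^{\sigma_{n-1}'-\sigma_n}(a_{i_n}^{-1}a_{j_n})\,s^{\sigma_n'}.
$$
After zero powers are omitted, this is a reduced word.  It equals $s^{-\sigma}g$ exactly when
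$$
      \sigma_1=\sigma,\qquad \sigma_{r+1}=\sigma_r'\quad(1\leq r<n),\qquad \sigma_n'=0.
$$
These conditions can be met if and only if $(-1)^\sigma=\chi(g)$.

Thus $|s^{-\sigma}g|_Y=n$ for this value of $\sigma$, and $|s^{-\sigma}g|_Y>n$ for the other.  Since $s\in Y$, the two
lengths differ by at most one.  They are consequently $n$ and $n+1$, and both assertions follow.
\end{proof}

\subsection{Extension to the ambient group}

Hyperbolically embedded subgroups are known to be quasi-retracts \cite{DGO}.  We need a version in which the constants
do not depend on the generators added inside the subgroup, and we include the proof.

\begin{lemma}\label{lem:extension}
Let $G$ be acylindrically hyperbolic, with a finite symmetric generating set $S_0$.  There are a free subgroup $F\leq G$
of rank seven and a finite set $B_*\subset F\setminus\{e\}$ with the following property.  If $Y\supset B_*$ is a
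finite symmetric generating set of $F$ and $S=S_0\cup Y$, then
$$
      |g|_S=|g|_Y,\qquad g\in F.
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:DGO}, choose a hyperbolically embedded subgroup $H=F\times K_0$ with $F$ free of rank seven and
$K_0$ finite.  Let $X$, $\Gamma$, and $\widehat d$ be as in its definition.  For $g\in G$, let $R(g)$ be a vertex of $H$
nearest to $g$ in $\Gamma$.  Thus $R$ is the identity on $H$.

We first bound $\widehat d(R(g),R(g'))$ when $g$ and $g'$ are joined by an edge outside $\Gamma_H$.  Let $\zeta$ and
$\zeta'$ be geodesics from $R(g)$ to $g$ and from $R(g')$ to $g'$.  The vertex $\zeta(i)$ is at distance exactly $i$
from $H$, and likewise for $\zeta'(i)$.  In particular, neither geodesic has an edge in $\Gamma_H$, and their lengths
differ by at most one.  Their initial points are at distance at most one, as are their terminal points.  By
hyperbolicity there is an integer $\kappa$, depending only on $\Gamma$, such that
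$d_\Gamma(\zeta(i),\zeta'(i))\leq\kappa$ whenever both vertices are defined.

If one of the geodesics has length at most $\kappa$, follow $\zeta$, then the given edge, and then $\zeta'$ backwards.
Otherwise follow $\zeta$ up to $\zeta(\kappa+1)$, take a geodesic to $\zeta'(\kappa+1)$, and return along $\zeta'$.
The middle segment has length at most $\kappa$ and therefore misses $H$.  In either case
$$
      \widehat d(R(g),R(g'))\leq3\kappa+2.
$$
Since $\widehat d$ is left invariant, $R(g)^{-1}R(g')$ belongs to a fixed finite set $B_0\subset H$.

Write each element of $S_0$ as a fixed word in $X\sqcup H$.  Along the corresponding path from $g$ to $gs_0$, an edge
outside $\Gamma_H$ changes $R$ by an element of $B_0$.  An edge in $\Gamma_H$ changes $R$ by its label, and only finitely
many labels occur.  Hence there is a finite set $B_1\subset H$ with
$$
      R(g)^{-1}R(gs_0)\in B_1,\qquad g\in G,\quad s_0\in S_0.
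$$
For $y\in H\setminus\{e\}$, the element $R(g)^{-1}R(gy)$ equals $y$ if $g\in H$, and lies in $B_0$ if $g\notin H$.

Let $q:H\to F$ be the projection, and put $B_*=q(B_0\cup B_1)\setminus\{e\}$.  If $Y\supset B_*$, the preceding
statements show that $q\circ R$ is $1$-Lipschitz from $(G,S)$ to $(F,Y)$.  It is the identity on $F$, so
$|g|_Y\leq|g|_S$ for $g\in F$.  The reverse inequality holds because $Y\subset S$.
\end{proof}

Now let $G$ be as in Theorem~\ref{thm:failure}, and let $S_0$ be a finite symmetric generating set containing the
prescribed finite set.  Choose $F$ and $B_*$ by Lemma~\ref{lem:extension}.  Carry out the construction of $Y$ with
$B\supset B_*$, and put $S=S_0\cup Y$.  For this word length on $G$, the two lemmas give
\begin{equation}\label{eq:symbol}
      b_s(g)=-\chi(g),\qquad \one_{\mathcal L_s}(g)=\frac{1-\chi(g)}2,\qquad |g|\leq n+1
\end{equation}
for every admissible $g$ with $n$ blocks.

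\section{Lower bounds through unitary matrices}\label{sec:lower}

In this section $G$, $S$, and $s$ are those of \eqref{eq:symbol}.

\subsection{Bounded test elements}

Let $I=\{1,2\}$ and $J=\{3,4\}$, and put
$$
      W=\frac12\sum_{i\in I}\sum_{j\in J}\varepsilon_{ij}\lambda(a_ja_i^{-1}).
$$
The growth of powers of such elements is a familiar feature of $R$-diagonal operators; see \cite{KempSpeicher}.  For
the estimate that we need, three moments suffice.

\begin{lemma}\label{lem:powers}
For $2<p<\infty$ and $m\geq1$, one has $\|W^m\|_p\geq c_pm^{1/2-1/p}$.
\end{lemma}

\begin{proof}
Clearly $\|W\|_2=1$.  The character of the free group $\langle a_1,\ldots,a_4\rangle$ with values
$1,-\sqrt{-1},1,\sqrt{-1}$ on these generators sends the formal sum $W$ to $1+\sqrt{-1}$.  Hence $W^*W\neq1$ in the
group algebra, and
$$
      v:=\|W\|_4^4-1=\|W^*W-1\|_2^2>0.
$$

Consider the homomorphism from $\langle a_1,\ldots,a_4\rangle$ to $\langle a_1,\ldots,a_4\rangle*\langle u\rangle$
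that sends $a_i$ to $u^{-1}a_i$ for $i\in I$ and fixes $a_j$ for $j\in J$.  It is injective, because setting $u=e$ gives
a left inverse.  It sends $W$ to $W\lambda(u)$.  Therefore $|W^m|$ has the same distribution as $|Z_m|$, where
$$
      Z_m=W_0W_1\cdots W_{m-1},\qquad W_r=\lambda(u^r)W\lambda(u^{-r}).
$$
The elements $W_r$ are $*$-free.

Put $X_m=Z_m^*Z_m$ and $\mu_k(m)=\tau(X_m^k)$.  By traciality,
$\mu_k(m+1)=\tau((X_mW_mW_m^*)^k)$.  Thus $\mu_1(m)=1$, and \eqref{eq:moments} gives by induction
$$
      \mu_2(m)=1+mv,\qquad \mu_3(m)=1+m\bigl(\|W\|_6^6-1\bigr)+\tfrac32m(m-1)v^2\leq Cm^2.
$$
The probability measure $E\mapsto\tau(X_m\one_E(X_m))$ has mean $\mu_2(m)$ and second moment $\mu_3(m)$.  By the
Paley--Zygmund inequality, it gives mass at least $\mu_2(m)^2/(4\mu_3(m))\geq c$ to the interval
$[\mu_2(m)/2,\infty)$.  It follows that
$$
      \|W^m\|_p^p=\tau(X_m^{p/2})\geq c\,(mv/2)^{p/2-1}.\qedhere
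$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}\textup{(i)}]
By \eqref{eq:Paley}, the matrix
$$
      \mathsf H=\frac1{\sqrt2}(\varepsilon_{ij})_{i\in I,\,j\in J}=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
$$
is orthogonal.  Let $\mathsf A=\diag(\lambda(a_i^{-1}))_{i\in I}$ and $\mathsf B=\diag(\lambda(a_j))_{j\in J}$.  Then
$$
      \mathsf V_m=\mathsf A\mathsf H\mathsf B\,(\mathsf H^{\mathrm t}\mathsf A\mathsf H\mathsf B)^m
$$
is unitary, with rows indexed by $I$ and columns by $J$.  Let $x_m$ be $\sqrt2$ times its $(1,3)$ entry.  Then
$\|x_m\|_\infty\leq\sqrt2$, and
$$
      x_m=2^{-m}\sum_g\chi(g)\Big(\prod_{r=1}^m\varepsilon_{i_{r+1}j_r}\Big)\lambda(g).
$$
Here $g$ runs over the words \eqref{eq:admissible} with $m+1$ blocks for which all $i_r\in I$, all $j_r\in J$, $i_1=1$,
and $j_{m+1}=3$.  By \eqref{eq:symbol},
$$
      T_{b_s}x_m=-\lambda(a_1^{-1})W^m\lambda(a_3),\qquad L_sx_m=\tfrac12(x_m+T_{b_s}x_m).
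$$
Lemma~\ref{lem:powers} shows that both sequences are unbounded in $L^p$ for every $p>2$.  The assertion for $p<2$
follows by duality.
\end{proof}

\subsection{The sharp lower bound}

To reach the exponent $|1-2/p|$, we use the whole matrix \eqref{eq:Paley}.  Its zero diagonal allows us to work with all
reduced words of a free subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:failure}\textup{(ii)}]
By duality we may assume $p\geq2$.  For $1\leq j\leq6$, put
$$
      \bar\jmath=7-j,\qquad c_j=a_ja_{\bar\jmath}^{-1}.
$$
Then $c_{\bar\jmath}=c_j^{-1}$, and $c_1,c_2,c_3$ freely generate a subgroup of rank three.  Let $\mathcal W_m$ be the set
of reduced words $w=c_{j_1}\cdots c_{j_m}$ with $j_1\neq1$ and $\bar\jmath_m\neq1$.  It contains at least two thirds of
the reduced words of length $m$.  For $w\in\mathcal W_m$, the element
$$
      a_1^{-1}wa_1=(a_1^{-1}a_{j_1})(a_{\bar\jmath_1}^{-1}a_{j_2})\cdots(a_{\bar\jmath_m}^{-1}a_1)
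$$
is admissible with $m+1$ blocks.

Define $6\times6$ unitary matrices by
$$
      \mathsf C=5^{-1/2}(\varepsilon_{ij}),\qquad \mathsf J=\sum_{j=1}^6e_{j\bar\jmath}\otimes\lambda(c_j),\qquad
      \mathsf U=\mathsf C\mathsf J.
$$
Since $\mathsf C$ has zero diagonal, each entry of $\mathsf U^m$ is supported on reduced words of length $m$.  Hence
$(\operatorname{Tr}\otimes\tau)(\mathsf U^m)=0$ for $m\geq1$, and $\mathsf U$ is uniformly distributed on the circle.
Moreover,
$$
      (\mathsf U^m\mathsf C)_{11}=5^{-(m+1)/2}\sum_{w\in\mathcal W_m}\chi(a_1^{-1}wa_1)\lambda(w).
$$
Let
$$
      x=\lambda(a_1^{-1})\sum_{m=1}^n(\mathsf U^m\mathsf C)_{11}\,\lambda(a_1).
$$
The polynomial $\sum_{m=1}^nz^m$ has supremum norm $n$ and $L^2$ norm $\sqrt n$ on the circle.  Therefore
\begin{equation}\label{eq:input}
      \|x\|_p\leq\Big\|\sum_{m=1}^n\mathsf U^m\Big\|_{L^p(\operatorname{Tr}\otimes\tau)}\leq6^{1/p}n^{1-1/p}.
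\end{equation}

By \eqref{eq:symbol}, the element $\omega(D)T_{b_s}x$ has the same norm as
$$
      y=\sum_{m=1}^n5^{-(m+1)/2}\sum_{w\in\mathcal W_m}\omega\bigl(|a_1^{-1}wa_1|\bigr)\lambda(w),
$$
and every value of $\omega$ in this sum is at least $\omega(n+2)$.  We test $y$ against the spectral projection
$\Pi=\one_{[0,\pi/(2n+2)]}(\Theta)$ of the group $\langle c_1,c_2,c_3\rangle$.  By \eqref{eq:Kesten},
$\tau(\Pi)\geq cn^{-3}$.  If $1\leq m\leq n$ and $0<\theta\leq\pi/(2n+2)$, then
$$
      \sin((m-1)\theta)\leq\sin((m+1)\theta),\qquad \frac{\sin((m+1)\theta)}{\sin\theta}\geq\frac2\pi(m+1).
$$
Thus \eqref{eq:spherical} gives $\tau(\Sigma_m\Pi)\geq\frac12\,5^{m/2}(m+1)\tau(\Pi)$.  The numbers $\tau(\lambda(w)\Pi)$
depend only on the length of $w$, so they are positive for lengths $1,\ldots,n$.  Consequently,
$$
      \tau(y\Pi)\geq\frac23\,\omega(n+2)\sum_{m=1}^n5^{-(m+1)/2}\tau(\Sigma_m\Pi)\geq c\,\omega(n+2)\,n^2\tau(\Pi).
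$$
H\"older's inequality now yields
$$
      \|y\|_p\geq\frac{\tau(y\Pi)}{\tau(\Pi)^{1/p'}}\geq c\,\omega(n+2)\,n^{2-3/p}.
$$
Dividing by \eqref{eq:input} completes the proof.
\end{proof}

\section{Kernel estimates for arbitrary word metrics}\label{sec:kernel}

From now on $G$ is hyperbolic and the generating set is arbitrary.  Fix $h$ and $\varphi$ as in
Theorem~\ref{thm:positive}, and write
$$
      K(x,y)=m(x^{-1}y)=\varphi\bigl(d(x,y)-d(xh,y)\bigr).
$$
It is convenient to group together three kernels:
$$
      \mathbf K(x,y)=\bigl(K(x,y),\,K(y,x),\,(x|y)\bigr).
$$
The word ``bounded'' will refer to a constant that depends only on $G$, the generating set, and $h$.

Fix a geodesic spanning tree of the Cayley graph, rooted at $e$.  For an integer $0\leq k\leq|x|$, let $\pi_kx$ be the
ancestor of $x$ of length $k$.  For $v\in G$, let
$$
      \Omega_v=\{y\in G:(v|y)<|v|-\delta\}.
$$
Write $x\sim_kx'$ if either $x=x'$, or $x$ and $x'$ have the same ancestor $v$ of length $k$ and
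$$
      \mathbf K(x,y)=\mathbf K(x',y)\qquad\text{for all }y\in\Omega_v.
$$
This is an equivalence relation.  If $w$ is a child of $v$, then $(w|y)\leq(v|y)+1$, so that
$\Omega_v\subset\Omega_w$.  Hence $\sim_{k+1}$ refines $\sim_k$.

\begin{lemma}\label{lem:constant}
If $(x|y)<k-\delta$, $x'\sim_kx$, and $y'\sim_ky$, then $\mathbf K(x',y')=\mathbf K(x,y)$.
\end{lemma}

\begin{proof}
Suppose that $x'\neq x$.  Since $v=\pi_kx$ lies on a geodesic from $e$ to $x$, we have $(v|y)\leq(x|y)<k-\delta$.  Thus
$y\in\Omega_v$ and $\mathbf K(x',y)=\mathbf K(x,y)$.  In particular $(x'|y)<k-\delta$.  The same argument in the other
variable gives $\mathbf K(y',x')=\mathbf K(y,x')$, which finishes the proof.
\end{proof}

\begin{lemma}\label{lem:count}
For each integer $r\geq0$ there is a constant $Q(r)$ with the following property.  If $k\geq0$ and $E\subset G$ satisfies
$(x|y)\geq k-r$ for all distinct $x,y\in E$, then $E$ meets at most $Q(r)$ classes of $\sim_k$.
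\end{lemma}

\begin{proof}
We first count the classes among the descendants of one vertex $v$ of length $k$.  Let $\pi_kx=v$ and $y\in\Omega_v$.
Since $(v|x)=k$ and $(v|y)<k-\delta$, inequality \eqref{eq:hyp} forces $(x|y)\leq(v|y)+\delta$.  Therefore
$$
      (x|y)_v=(x|y)-(v|y)\leq\delta.
$$
For $x_1\in\{x,xh\}$ and $y_1\in\{y,yh\}$, it follows that $(x_1|y_1)_v\leq\delta+2|h|$.  Every geodesic from $x_1$ to
$y_1$ thus meets the ball $B_v$ with center $v$ and radius $2\delta+2|h|$, and
$$
      d(x_1,y_1)-d(x,v)=\min_{u\in B_v}\bigl(d(x_1,u)-d(x,v)+d(u,y_1)\bigr).
$$
Also $2(x|y)=k+|y|-(d(x,y)-d(x,v))$.  Hence the restriction of $\mathbf K(x,\cdot)$ to $\Omega_v$ is determined by the
integers
$$
      d(x,u)-d(x,v),\qquad d(xh,u)-d(x,v),\qquad u\in B_v.
$$
These have modulus at most $2\delta+3|h|$.  The descendants of $v$ therefore form a bounded number of classes.

Now suppose that $E$ has at least two points, and put $k_0=\max\{0,k-r\}$.  Every point of $E$ has length at least
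$k_0$.  For $x,y\in E$, two applications of \eqref{eq:hyp} give $(\pi_{k_0}x|\pi_{k_0}y)\geq k_0-2\delta$, that is,
$d(\pi_{k_0}x,\pi_{k_0}y)\leq4\delta$.  Thus all the vertices $\pi_{\min\{k,|x|\}}x$, $x\in E$, lie in one ball of radius
$4\delta+r$.  Together with the first part, this proves the lemma.
\end{proof}

\section{Schatten class bounds and the loss of derivatives}\label{sec:upper}

\subsection{A multiplier adapted to two filtrations}

\begin{proposition}\label{prop:filtration}
Let $(\mathcal P_j)_{j\in\Z}$ and $(\mathcal P_j')_{j\in\Z}$ be two sequences of partitions of a set $Z$, each becoming
finer as $j$ increases.  Assume that each cell of $\mathcal P_j$ is a union of at most $Q$ cells of $\mathcal P_j'$.  Let
$\Delta_j$ be the set of pairs that lie in one cell of $\mathcal P_j$ but in different cells of $\mathcal P_{j+1}$.
Suppose that $|F_j|\leq1$ and that $F_j$ is constant on each product of two cells of $\mathcal P_j'$.  Then, for
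$1<p<\infty$, the Schur multiplier $\sum_jF_j\one_{\Delta_j}$ has completely bounded norm at most $C_pQ^2$ on $S_p$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is finite and, by duality, that $p\geq2$.  Only finitely many $\Delta_j$ are then nonempty.  Let
$\mathcal E_j$ and $\mathcal E_j'$ be the conditional expectations onto the matrices that are block diagonal for
$\mathcal P_j$ and $\mathcal P_j'$.  For a matrix $A$ with matrix entries, $d_j=(\mathcal E_j-\mathcal E_{j+1})A$ is the
restriction of $A$ to $\Delta_j$.  By telescoping, $\|\sum_jd_j\|_p\leq2\|A\|_p$.

Inside each cell of $\mathcal P_j$, number the cells of $\mathcal P_j'$ with distinct integers from $1,\ldots,Q$.  Let
$u_{j\alpha}$ be the diagonal projection onto the union of the cells numbered $\alpha$.  The image of $A$ under the
multiplier is
$$
      \sum_{\alpha,\beta=1}^Q\sum_jw_{j\alpha\beta}\,u_{j\alpha}\,d_j\,u_{j\beta},
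$$
where $w_{j\alpha\beta}$ is a scalar diagonal contraction, constant on each cell of $\mathcal P_j$.

Fix $\alpha$ and $\beta$, and denote the $j$th term by $z_j$.  It is supported on $\Delta_j$.  Since $d_j^*d_j$ is block
diagonal for $\mathcal P_j$,
$$
      z_j^*z_j\leq u_{j\beta}d_j^*d_ju_{j\beta}\leq\sum_{\beta'=1}^Qu_{j\beta'}d_j^*d_ju_{j\beta'}
      =\mathcal E_j'(d_j^*d_j).
$$
Likewise $z_jz_j^*\leq\mathcal E_j'(d_jd_j^*)$, because $w_{j\alpha\beta}$ commutes with block diagonal matrices.  We apply
\eqref{eq:BG} to $(z_j)$, then \eqref{eq:Doob} for $(\mathcal E_j')$, and then \eqref{eq:BG} to $(d_j)$.  This gives
$$
      \Big\|\sum_jz_j\Big\|_p\lesssim_p\Big\|\sum_jd_j^*d_j\Big\|_{p/2}^{1/2}+\Big\|\sum_jd_jd_j^*\Big\|_{p/2}^{1/2}
      \lesssim_p\|A\|_p.
$$
It remains to sum over $\alpha$ and $\beta$.
\end{proof}

\subsection{The Schur multiplier}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(i)}]
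Put $\rho(x,y)=2^{-(x|y)}$ for $x\neq y$, and $\rho(x,x)=0$.  By \eqref{eq:hyp}, this is a quasi-metric on $G$.  Let $E$
have diameter at most $2^{-a}$, and let $k=\max\{0,\lceil a\rceil+1\}$.  By Lemma~\ref{lem:count}, $E$ is covered by
$Q(2)$ classes of $\sim_k$.  Each class has diameter at most $2^{-k}\leq2^{-a-1}$.  Hence there is an embedding $\Phi$
satisfying \eqref{eq:Assouad}.  With the constants of that embedding, define the nondecreasing sequence
$$
      k(j)=\max\Big\{0,\ \Big\lceil\frac{j+\log_2(12A)}\gamma\Big\rceil+\delta+1\Big\},\qquad j\in\Z.
$$

For each grid $\nu$, let $\mathcal P_j^\nu$ be the partition of $G$ into the preimages under $\Phi$ of the cubes in
$\mathcal D_j^\nu$.  Let $\mathcal P_j^{\nu\prime}$ be its common refinement with $\sim_{k(j)}$.  If distinct points $x,y$
lie in one cell of $\mathcal P_j^\nu$, then
$$
      (x|y)\geq\max\Big\{0,\frac{j-\log_2A}\gamma\Big\}\geq k(j)-r,
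      \qquad r=\Big\lceil\frac{\log_2(12A^2)}\gamma\Big\rceil+\delta+2.
$$
By Lemma~\ref{lem:count}, these partitions satisfy the hypotheses of Proposition~\ref{prop:filtration} with $Q=Q(r)$.
Write $\Delta_j^\nu$ for the corresponding sets of pairs.

Let $N_j^\nu$ be the union of those products of two cells of $\mathcal P_j^{\nu\prime}$ on which $K$ is constant, and put
$$
      V_\nu=\bigcup_{j\in\Z}\bigl(\Delta_j^\nu\cap N_j^\nu\bigr).
$$
Apply Proposition~\ref{prop:filtration} with $F_j=\one_{N_j^\nu}$ and with $F_j=K\one_{N_j^\nu}$.  It shows that
$\one_{V_\nu}$ and $K\one_{V_\nu}$ are completely bounded on $S_p$.

The sets $V_\nu$ cover the complement of the diagonal.  Indeed, if $x\neq y$, then $\Phi(x)$ and $\Phi(y)$ lie in a
common cube of side at most $12|\Phi(x)-\Phi(y)|_\infty$ in some grid $\nu$.  Thus $(x,y)\in\Delta_j^\nu$ for an integer $j$
with
$$
      2^{-j}\leq12A\,2^{-\gamma(x|y)}.
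$$
This implies $(x|y)<k(j)-\delta$, and Lemma~\ref{lem:constant} gives $(x,y)\in N_j^\nu$.

Order the finitely many grids in any way.  Then
$$
      K=K\one_{\{x=y\}}+\sum_\nu K\one_{V_\nu}\prod_{\nu'<\nu}\bigl(1-\one_{V_{\nu'}}\bigr).
$$
The diagonal term is completely contractive, and each remaining term is a product of completely bounded multipliers.
\end{proof}

\subsection{The regularized commutator}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(ii)}]
Gromov products take values in $\{0,\frac12,1,\ldots\}$.  For such a value $a$, put
$$
      K_a(x,y)=K(x,y)\one_{\{(x|y)=a\}},\qquad k=\lceil a\rceil+\delta+1.
$$
By Lemma~\ref{lem:constant}, $K_a(x,\cdot)$ is constant on each class of $\sim_k$.  By \eqref{eq:hyp}, any two points of its
support have Gromov product at least $a-\delta$.  Lemma~\ref{lem:count} shows that the support meets at most
$Q=Q(2\delta+2)$ classes.

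Work in the $\ell^2$ space over the classes of $\sim_k$.  Let $\eta_a(y)$ be the unit vector of the class of $y$, and let
$\xi_a(x)$ be the vector of values of $K_a(x,\cdot)$.  Then
$$
      K_a(x,y)=\langle\xi_a(x),\eta_a(y)\rangle,\qquad \|\xi_a(x)\|^2\leq Q,\qquad \|\eta_a(y)\|=1.
$$
When $(x|y)=a$, we have $a\leq\min\{|x|,|y|\}$ and $d(x,y)=(|x|-a)+(|y|-a)$.  Therefore
$$
      e^{-td(x,y)}K(x,y)=\Big\langle\bigoplus_{a\leq|x|}e^{-t(|x|-a)}\xi_a(x),\
      \bigoplus_{a\leq|y|}e^{-t(|y|-a)}\eta_a(y)\Big\rangle.
$$
For $0<t\leq1$,
$$
      \sum_{a\leq|x|}e^{-2t(|x|-a)}\leq\sum_{i=0}^\infty e^{-ti}\leq\frac2t.
$$
By \eqref{eq:BF}, the norm of $e^{-tD}T_m$ on $L^\infty(\widehat G)$ is at most $2\sqrt Q/t$.  Its norm on
$L^2(\widehat G)$ is at most one.  Interpolation gives the result for $p\geq2$, and duality gives it for $p<2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
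Finite and virtually cyclic groups are amenable.  For them, Theorem~\ref{thm:positive}(i) and the transference theorem
of \cite{NeuwirthRicard} give the boundedness of $T_{b_h}$ and $L_h$.  Every other hyperbolic group is non-elementary,
and Theorem~\ref{thm:failure}(i) applies.  This proves (i).

For (ii), write
$$
      (1+D)^{-\alpha}T_{b_h}=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t}\,e^{-tD}T_{b_h}\,dt.
$$
The preceding proof also shows that $e^{-tD}T_{b_h}$ is uniformly bounded for $t\geq1$.  By
Theorem~\ref{thm:positive}(ii), the integral therefore defines a bounded operator when $\alpha>|1-2/p|$.  If
$0\leq\alpha<|1-2/p|$, apply Theorem~\ref{thm:failure}(ii) with $\omega(u)=(1+u)^{-\alpha}$ and let $n\to\infty$.
\end{proof}

\end{document}
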